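\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}

\title{More than $10^{77}$ Extremal Even Unimodular Lattices of Rank $88$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
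We construct more than $2\cdot10^{77}$ pairwise non-isomorphic extremal even unimodular lattices of rank $88$ from additive codes of length $11$, and we determine their isometry groups: each is elementary abelian of order $8$. The proofs need no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a positive definite even unimodular lattice of rank $r$. Then $8$ divides $r$, and modular forms give the inequality
\begin{equation}\label{eq:bound}
\min(L)\le 2\left\lfloor\frac r{24}\right\rfloor+2
\end{equation}
(see~\cite{MOS}). One calls $L$ \emph{extremal} when \eqref{eq:bound} is an equality. For a given rank, one would like to know whether extremal lattices exist, how many there are, and how much symmetry they must have.

In ranks $32$ and $40$, mass formulas yield more than $10^7$ and more than $10^{51}$ extremal lattices, respectively~\cite{King,Peters}. In rank $64$, Quebbemann~\cite{Quebbemann} built extremal lattices from eight copies of $E_8$ and a ternary code. Shimada~\cite{Shimada} found by computer that this method gives at least $300$ isometry classes whose only isometries are $\pm1$.

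The first extremal lattices of minimum $8$ were found in rank $80$ by Bachoc--Nebe~\cite{BachocNebe}. Stehl\'e--Watkins~\cite{StehleWatkins} proved the extremality of a further lattice of that rank, and Nebe~\cite{Nebe72} settled the existence problem in rank $72$. Recently, Sakamoto~\cite{Sakamoto} obtained two extremal lattices of rank $88$ as Hermitian tensor products over $\mathbb Q(\sqrt{-23})$, with a computer-assisted proof. All of these examples are highly symmetric. In particular, the isometry groups of Sakamoto's lattices have orders $1457280$ and $2914560$.

In this paper, we show that extremal lattices of rank $88$ are very numerous and can have very few isometries.

\begin{theorem}[Corollary~\ref{cor:extremal} and Proposition~\ref{prop:classes}]\label{thm:intro}
There are more than $2\cdot10^{77}$, and hence more than $2^{256}$, isometry classes of extremal even unimodular lattices $L$ of rank $88$ with
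\[
\Aut(L)\cong(\Z/2\Z)^3 .
\]
\end{theorem}

Our construction combines two classical ones; see Remark~\ref{rem:origin}. From Quebbemann~\cite{Quebbemann} we take the use of a code and its dual in two complementary totally singular subspaces, here of $E_8^{11}/2E_8^{11}$. From the construction of the Leech lattice out of three copies of $E_8$~\cite{LepowskyMeurman} we take a parity argument, which we apply to each part of the partition $11=3+3+5$. Every suitable code gives $2^{272}$ extremal lattices in a fixed Euclidean space, and we produce more than $10^{26}$ suitable codes.

To pass from lattices to isometry classes, we must also control the isometries that do not respect the construction. The sign changes on the three parts generate a group of order $8$, which acts on every lattice in our family. We show that the copy of $E_8^{11}$ can be recovered from the lattice together with this group. A counting argument and Burnside's normal complement theorem then show that at least nine tenths of the lattices have no other isometry. The classification of finite simple groups is not used.

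Like the two lattices of~\cite{Sakamoto}, all our lattices are perfect and strongly eutactic, so they give locally densest lattice packings (Proposition~\ref{prop:extreme}). We do not claim that the number in Theorem~\ref{thm:intro} is close to the true one. We also leave open whether an extremal lattice of rank $88$ can have isometry group $\{\pm1\}$, and we obtain no extremal lattice of rank greater than $88$.

\subsection*{Notation}
All lattices lie in Euclidean spaces. The \emph{norm} of a vector $x$ is $(x,x)$, and we put $Q(x):=(x,x)/2$. The dual of a lattice $M$ is $M^\#$, and its isometry group is $\Aut(M)$. If $M$ is even unimodular, we write $x\mapsto\bar x$ for the reduction map onto $\overline M:=M/2M$. This space carries the nondegenerate quadratic form $q(\bar x):=Q(x)\bmod2$, with polar form $\langle\bar x,\bar y\rangle:=(x,y)\bmod2$. A subspace is \emph{totally singular} if the quadratic form vanishes on it. The \emph{weight} of a tuple is the number of its nonzero entries. For an $\F_2$-vector space $W$, the space of alternating bilinear forms on $W$ is denoted by $\Alt(W)$. Linear algebra is over $\F_2$ unless another field is named.

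\section{Lattices attached to a totally singular subspace}\label{sec:general}

In this section, $\Lambda$ is any even unimodular lattice. We recall a standard extension of Kneser's neighbor construction~\cite{Kneser}.

\begin{definition}
For a totally singular subspace $W\subset\overline\Lambda$, put
\[
\Lambda_W:=\{x\in\Lambda\mid\langle\bar x,W\rangle=0\}.
\]
Let $\cL(W)$ be the set of even unimodular lattices $L\subset\Lambda\otimes\R$ with $L\cap\Lambda=\Lambda_W$.
\end{definition}

Note that a lattice $L\in\cL(W)$ determines $W$.

\begin{proposition}\label{prop:torsor}
Let $k:=\dim W$.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda_W^\#=\{y/2\mid y\in\Lambda,\ \bar y\in W\}$, and $L+\Lambda=\Lambda_W^\#$ for every $L\in\cL(W)$.
\item The set $\cL(W)$ is a torsor under $\Alt(W)$, compatibly with the action of the stabilizer of $W$ in $\Aut(\Lambda)$. In particular, $|\cL(W)|=2^{k(k-1)/2}$.
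\end{enumerate}
\end{proposition}

\begin{proof}
The set of vectors $y/2$ with $\bar y\in W$ is contained in $\Lambda_W^\#$. Both lattices contain $\Lambda$ with index $2^k$, so they are equal. Since $q$ vanishes on $W$, we have $2\Lambda_W^\#\subset\Lambda_W$ and $Q(\Lambda_W^\#)\subset\frac12\Z$. Thus $2Q\bmod2$ is a nondegenerate quadratic form on the $2k$-dimensional space $D:=\Lambda_W^\#/\Lambda_W$. The subspace $D_0:=\Lambda/\Lambda_W$ is totally singular of dimension $k$, and there are canonical identifications $D/D_0=W$ and $D_0=W^*$.

The map $L\mapsto L/\Lambda_W$ identifies $\cL(W)$ with the set of totally singular complements of $D_0$ in $D$. This gives the second assertion of (i). Such a complement exists, by the Witt decomposition. If it is the image of the section $\sigma\colon W\to D$, then an arbitrary complement is the image of $\sigma+\varphi$ for a unique linear map $\varphi\colon W\to W^*$. It is totally singular exactly when $\varphi(w)(w)=0$ for all $w$. This proves (ii).
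\end{proof}

\section{\texorpdfstring{Definition of the rank $88$ lattices}{Definition of the rank 88 lattices}}\label{sec:definition}

\subsection{\texorpdfstring{The lattice $E_8$ modulo $2$}{The lattice E8 modulo 2}}

Let $E:=E_8$. The following facts are classical (see~\cite{ConwaySloane}). The kernel of the action of $\Aut(E)$ on $\overline E$ is $\{\pm1\}$. Every nonzero class of $\overline E$ on which $q$ vanishes contains eight mutually orthogonal vectors of norm $4$. Finally, there is a decomposition
\[
\overline E=U\oplus V
\]
into totally singular subspaces of dimension $4$, which we fix. Then $q(u+v)=\langle u,v\rangle$ for $u\in U$ and $v\in V$, and this pairing between $U$ and $V$ is perfect.

Let $E_V\subset E$ be the inverse image of $V$. The form $Q/2$ makes $E_V$ an even unimodular lattice, so $E_V\cong\sqrt2E_8$. In particular, $E_V$ is indecomposable and is generated by its vectors of norm $4$.

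From now on, we put
\[
\Lambda:=E^{11},\qquad I_1:=\{1,2,3\},\qquad I_2:=\{4,5,6\},\qquad I_3:=\{7,8,9,10,11\},
\]
and we call $I_1,I_2,I_3$ the \emph{blocks}. We have $\overline\Lambda=U^{11}\oplus V^{11}$. The component in $U^{11}$ of an element of $\overline\Lambda$, or of the reduction of an element of $\Lambda$, is called its \emph{$U$-part}. For $t\in\{1,2,3\}$, set
\[
q_t(w):=\sum_{i\in I_t}q(w_i)\quad(w\in\overline\Lambda),\qquad
P_t:=\Bigl\{v\in V^{I_t}\Bigm|\sum_{i\in I_t}v_i=0\Bigr\}.
\]
The spaces $P_1,P_2,P_3$ have dimensions $8,8,16$. The annihilator of $P_t$ in $U^{I_t}$ consists of the constant tuples.

\subsection{Admissible codes}

For a subspace $C\subset V^{11}$, let $C^\perp$ denote its annihilator in $U^{11}$.

\begin{definition}\label{def:admissible}
A subspace $C\subset V^{11}$ is an \emph{admissible code} if it has the following properties.
\begin{enumerate}[label=(C\arabic*)]
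\item\label{C1} $\dim C=16$ and $C\subset P_1\oplus P_2\oplus P_3$.
\item\label{C2} Every nonzero word of $C$ has weight at least $7$.
\item\label{C3} Every nonzero word of $C^\perp$ of weight at most $3$ is constant on $I_1$ or on $I_2$, and is zero outside that block.
\item\label{C4} If $J\subset\{1,\dots,11\}$ and $\sum_{i\in J}c_i=0$ for all $c\in C$, then $J$ is a union of blocks.
\end{enumerate}
\end{definition}

Condition \ref{C4} is needed only for the study of isometries. By \ref{C1} and \ref{C2}, the projections
\begin{equation}\label{eq:projections}
C\to P_3\qquad\text{and}\qquad C\to P_1\oplus P_2
\end{equation}
are injective, and hence bijective.

\begin{definition}
An \emph{extension} of an admissible code $C$ is a subspace $W\subset\overline\Lambda$ such that $W\cap V^{11}=C$, the $U$-parts of the elements of $W$ are exactly the constant tuples $(u,\dots,u)$ with $u\in U$, and $q_1,q_2,q_3$ vanish on $W$.
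\end{definition}

An extension is totally singular of dimension $20$. We identify $W/C$ with $U$. Let $E_V^{(i)}$ be the copy of $E_V$ in the $i$-th summand of $\Lambda$.

\begin{proposition}\label{prop:extension}
An admissible code $C$ has exactly $2^{82}$ extensions. Each extension $W$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every nonzero element of $W$ has weight at least $7$.
\item Each of the eleven coordinate projections $W\to\overline E$ is surjective.
\item An element $x\in E_V^{11}$ lies in $\Lambda_W$ if and only if $\sum_i\bar x_i=0$.
\item $\Lambda_C=\Lambda_W+E_V^{(i)}$ for every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The subspaces satisfying the first two conditions in the definition are the graphs of the linear maps $\psi\colon U\to V^{11}/C$. There are $2^{4\cdot28}$ such maps. The third condition asks that the quadratic forms
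\[
u\longmapsto\Bigl\langle u,\sum_{i\in I_t}\psi(u)_i\Bigr\rangle\qquad(t=1,2,3)
\]
vanish. These forms are well defined by \ref{C1}, and they depend linearly on $\psi$. Every triple of quadratic forms on $U$ occurs, because the three block sums of $\psi$ are arbitrary linear maps $U\to V$. The quadratic forms on $U$ form a space of dimension $10$, so there are $2^{112-30}$ extensions.

Elements of $W\setminus C$ have weight $11$, so (i) follows from \ref{C2}. By \ref{C3}, each coordinate projection $C\to V$ is surjective, which gives (ii). An element $x\in E_V^{11}$ lies in $\Lambda_C$ and induces the linear form $u\mapsto\langle u,\sum_i\bar x_i\rangle$ on $W/C=U$. This proves (iii). It also shows that every linear form on $W/C$ is induced by an element of $E_V^{(i)}$, and (iv) follows.
\end{proof}

\subsection{\texorpdfstring{The family $\cL$}{The family L}}

\begin{definition}
Let $\cL$ be the union of the sets $\cL(W)$, where $W$ runs over the extensions of all admissible codes.
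\end{definition}

By Propositions~\ref{prop:torsor} and~\ref{prop:extension}, each admissible code contributes exactly $2^{82}\cdot2^{190}=2^{272}$ lattices to $\cL$, and different codes contribute disjoint sets.

Let $R_t\subset\Lambda\otimes\R$ be the subspace of vectors supported on $I_t$. Let $s_t$ be the isometry that acts as $-1$ on $R_t$ and as $1$ on $R_t^\perp$, and let $Z\cong(\Z/2\Z)^3$ be the group generated by $s_1,s_2,s_3$.

\begin{proposition}\label{prop:Z}
We have $Z\subset\Aut(L)$ for every $L\in\cL$.
\end{proposition}

\begin{proof}
Let $L\in\cL(W)$ and $x=y/2\in L$, so that $\bar y\in W$. Then $x-s_tx$ is the projection of $y$ to $R_t$. It lies in $\Lambda_W\subset L$, because the polar form of $q_t$ vanishes on $W\times W$.
\end{proof}

We prove the next theorem in \S\ref{sec:proof}.

\begin{theorem}\label{thm:main}
If $L\in\cL$ and $0\ne x\in L$, then $(x,x)\ge8$.
\end{theorem}

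\begin{corollary}\label{cor:extremal}
Every member of $\cL$ is an extremal even unimodular lattice of rank $88$.
\end{corollary}

\begin{proof}
For $r=88$, the right-hand side of \eqref{eq:bound} is $8$.
\end{proof}

\begin{remark}\label{rem:origin}
Quebbemann's lattices of rank $64$ are defined by a decomposition of $E/3E$ into two isotropic subspaces, a code of length $8$ over the first, and its dual over the second; see~\cite{Quebbemann} and~\cite[\S2]{Shimada}. Conditions \ref{C2} and \ref{C3} play the role of his distance conditions. Decompositions modulo $2$, combined with a repetition code, underlie the Turyn-type constructions of the Leech lattice~\cite{LepowskyMeurman} and of lattices of rank $72$~\cite{Griess,Nebe72}. There an odd number of summands forces an extra contribution to the norm. The conditions $q_t|_W=0$ produce such a contribution in each of our three blocks.
\end{remark}

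\section{\texorpdfstring{The admissible codes of length $11$}{The admissible codes of length 11}}\label{sec:codes}

In this section, we construct admissible codes and bound their number from below. Recall that $|\GL(V)|=20160$.

\subsection{Construction}

We make the following choices.
\begin{enumerate}[label=(\alph*)]
\item\label{Da} A subfield $F\subset\End(V)$ with $16$ elements, containing the identity. Then $V$ has dimension $1$ and $P_3$ has dimension $4$ over $F$. By a \emph{line} we mean an $F$-subspace of dimension $1$.
\item\label{Db} A decomposition $P_3=A_1\oplus A_2$, where each $A_t$ is a two-dimensional $F$-subspace of minimum weight $4$.
\end{enumerate}
The kernels of the five coordinate maps on $A_t$ are five distinct lines. We call the other $12$ lines of $A_t$ \emph{full}, since their nonzero words have weight $5$.
\begin{enumerate}[label=(\alph*),resume]
\item\label{Dc} For $t=1,2$, three distinct full lines $H_i\subset A_t$, indexed by $i\in I_t$, such that $H_i+H_j$ contains no word of weight $2$ whenever $i\in I_1$ and $j\in I_2$.
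\item\label{Dd} For $t=1,2$, an $\F_2$-linear isomorphism $\theta_t\colon A_t\to P_t$ whose $i$-th coordinate has kernel $H_i$ for each $i\in I_t$.
\end{enumerate}
These choices define the code
\begin{equation}\label{eq:code}
C:=\{(\theta_1(a_1),\ \theta_2(a_2),\ a_1+a_2)\mid a_1\in A_1,\ a_2\in A_2\}.
\end{equation}

\begin{proposition}\label{prop:code}
The code \eqref{eq:code} satisfies \ref{C1}, \ref{C2}, and \ref{C3}. Different choices give different codes.
\end{proposition}

\begin{proof}
Condition \ref{C1} is clear. For $0\ne a\in A_t$, the word $\theta_t(a)$ has weight $2$ if $a$ lies in one of the lines $H_i$, and weight $3$ otherwise. If exactly one of $a_1,a_2$ is nonzero, the corresponding word of $C$ therefore has weight $2+5$, or weight at least $3+4$. If both are nonzero, then $a_1+a_2$ is a nonzero element of $P_3$, so the weight is at least $2+2+2$. Equality is excluded by \ref{Dc}. This proves \ref{C2}.

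For $t=1,2$, consider the eight coordinate maps $A_t\to V$ indexed by $I_t\cup I_3$. Their kernels are eight distinct lines, so any two of them give an isomorphism $A_t\to V^2$. Hence the restriction of a word $u\in C^\perp$ to $I_t\cup I_3$ is zero or has weight at least $3$. Suppose that $u\ne0$ has weight at most $3$. If $u$ has a nonzero entry in $I_3$, then both restrictions have weight $3$, so $u$ is supported on $I_3$. It then annihilates $P_3$ and has weight $5$, a contradiction. Thus $u$ vanishes on $I_3$. It follows that $u$ annihilates $P_1\oplus P_2$, so it is constant on $I_1$ and on $I_2$. This proves \ref{C3}.

The words of $C$ that vanish on $I_2$ determine $A_1$ and $\theta_1$, and those that vanish on $I_1$ determine $A_2$ and $\theta_2$. Hence $C$ also determines the lines $H_i$. To recover $F$, identify $A_1$ with $V^2$ by the coordinates $7$ and $8$. The kernels of the other six coordinate maps are then the graphs of six distinct elements of $F$. These elements generate $F$, since a proper subfield has at most four elements.
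\end{proof}

\begin{remark}
Here is an explicit instance of \eqref{eq:code}. Identify $V$ with $\F_{16}$, let $\zeta$ generate $\F_{16}^\times$, and put $\eta:=\zeta^3$. Take the words
\[
\Bigl(a,\ \zeta b,\ a+\zeta b;\ \ c,\ \zeta d,\ c+\zeta d;\ \ (a\eta^{m}+b\eta^{-m}+c\eta^{2m}+d\eta^{-2m})_{m\in\Z/5\Z}\Bigr)
\]
with $a,b,c,d\in\F_{16}$. If the last part has weight $2$, with support $\{m,n\}$, then Fourier inversion gives $b=\eta^{m+n}a\ne0$. The first part then has weight $3$, as \ref{Dc} requires.
\end{remark}

\subsection{The number of admissible codes}

\begin{proposition}\label{prop:count}
There are more than $10^{26}$ admissible codes.
\end{proposition}

\begin{proof}
The fields in \ref{Da} are conjugate under $\GL(V)$, and each has a normalizer of order $15\cdot4$. So there are $336$ of them.

Fix $F$. A two-dimensional $F$-subspace of $P_3$ of minimum weight $4$ has a generator matrix whose five columns are pairwise independent vectors in $F^2$ with sum zero. The lines spanned by these columns can be chosen in $17\cdot16\cdot15\cdot14\cdot13$ ways. Fix generators of these lines. The linear relations among them in which $m$ prescribed coefficients vanish form an $F$-space of dimension $\max(3-m,0)$. By inclusion--exclusion, the number of relations with no zero coefficient is
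\[
16^3-5\cdot16^2+10\cdot16-10+5-1=2970.
\]
The number of such subspaces is therefore
\[
\frac{17\cdot16\cdot15\cdot14\cdot13\cdot2970}{255\cdot240}=36036.
\]
Exactly $1+17\cdot272=4625$ two-dimensional subspaces of $F^4$ meet a given one nontrivially. Since $36036-4625=31411$, there are at least $36036\cdot31411$ choices in \ref{Db}.

Each $A_t$ has $12\cdot11\cdot10=1320$ ordered triples of distinct full lines, and a given full line occurs in $330$ of them. The words of weight $2$ in $P_3$ lie on ten lines. Such a word has nonzero components in both $A_1$ and $A_2$, so each of these ten lines lies in $H+H'$ for just one pair of lines $H\subset A_1$, $H'\subset A_2$. This leaves at least
\[
1320^2-10\cdot330^2=653400
\]
choices in \ref{Dc}.

The three lines $H_i\subset A_t$ are pairwise complementary, and so are the kernels of the three coordinate maps on $P_t$. In either triple, the third subspace is the graph of an isomorphism between the first two. Hence $\theta_t$ is determined by its restriction to one $H_i$, and this restriction may be any isomorphism onto the corresponding kernel. So there are $20160$ choices of $\theta_t$. They are permuted simply transitively by the diagonal action of $\GL(V)$ on $P_t$. In particular, any one coordinate of $\theta_t$ determines $\theta_t$.

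Suppose that a set $J$ violates \ref{C4}. By \ref{C1}, we may replace $J\cap I_t$ by its complement in $I_t$. We may thus assume that $J$ is nonempty and meets $I_1,I_2,I_3$ in at most $1,1,2$ elements, respectively. The words that are constant on $J$ and zero elsewhere lie in $C^\perp$, so \ref{C3} forces $J=\{i,j,k,l\}$ with $i\in I_1$, $j\in I_2$, and $k,l\in I_3$. The $i$-th coordinate of $\theta_1$ and the $j$-th coordinate of $\theta_2$ are then both given by $a\mapsto a_k+a_l$. Hence each of the $3\cdot3\cdot10=90$ possible sets $J$ excludes at most one pair $(\theta_1,\theta_2)$.

By Proposition~\ref{prop:code}, the number of admissible codes is at least
\[
336\cdot36036\cdot31411\cdot653400\cdot(20160^2-90)>(3.8\cdot10^{11})(6.53\cdot10^5)(4.06\cdot10^8)>10^{26}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the minimum theorem}}\label{sec:proof}

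Let $W$ be an extension of an admissible code $C$.

\subsection{\texorpdfstring{The case of vectors in $\Lambda$}{The case of vectors in Lambda}}

\begin{proposition}\label{prop:inside}
If $0\ne x\in\Lambda_W$, then $(x,x)\ge8$.
\end{proposition}

\begin{proof}
Suppose that $Q(x)\le3$. Then $x$ has at most three nonzero coordinates, and its $U$-part lies in $C^\perp$.

Assume first that the $U$-part is zero. Then $x\in E_V^{11}$, and every $Q(x_i)$ is even. So $x$ has a single nonzero coordinate $x_i$, and $Q(x_i)=2$. By Proposition~\ref{prop:extension}(iii), we have $x_i\in2E$. This gives $Q(x_i)\ge4$, a contradiction.

Otherwise, by \ref{C3}, the $U$-part is equal to some $u\ne0$ on a block $I_t$ with $t\in\{1,2\}$. Then $x$ is supported on $I_t$, and $Q(x_i)=1$ for $i\in I_t$. Choose $w\in W$ with $U$-part $(u,\dots,u)$. For $i\in I_t$, write $\bar x_i=u+v_i$ and $w_i=u+v_i'$ with $v_i,v_i'\in V$. We obtain
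\[
\langle\bar x,w\rangle=\sum_{i\in I_t}\bigl(\langle u,v_i\rangle+\langle u,v_i'\rangle\bigr)=q_t(\bar x)+q_t(w)=1,
\]
which contradicts $x\in\Lambda_W$.
\end{proof}

\subsection{\texorpdfstring{The case of vectors outside $\Lambda$}{The case of vectors outside Lambda}}

\begin{proposition}\label{prop:outside}
If $x\in\Lambda_W^\#\setminus\Lambda$, then $(x,x)\ge7$.
\end{proposition}

\begin{proof}
Write $x=y/2$ with $0\ne\bar y\in W$. Since $(x,x)=Q(y)/2$, we must show that $Q(y)\ge14$.

If $\bar y\in C$, then at least seven of the $y_i$ are nonzero elements of $E_V$, and each of these has $Q(y_i)\ge2$.

If $\bar y\notin C$, then all the $y_i$ are nonzero. The sum $\sum_{i\in I_t}Q(y_i)$ is therefore at least $|I_t|$, and it is even because $q_t(\bar y)=0$. Hence $Q(y)\ge4+4+6=14$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Completion of the proof}}

Let $L\in\cL(W)$ and $0\ne x\in L$. If $x\in\Lambda$, then $x\in\Lambda_W$, and Proposition~\ref{prop:inside} applies. Otherwise Proposition~\ref{prop:outside} gives $(x,x)\ge7$, and so $(x,x)\ge8$ because $L$ is even.\qed

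\subsection{The number of isometry classes}

\begin{proposition}\label{prop:classes}
The lattices $L\in\cL$ with $\Aut(L)=Z$ fall into more than $2\cdot10^{77}$ isometry classes.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:count} gives $|\cL|>10^{26}\cdot2^{272}$. By Theorem~\ref{thm:groups} in Appendix~\ref{app:groups}, at least nine tenths of these lattices have isometry group $Z$, and an isometry class contains at most $2^{74}\cdot174182400$ lattices of this kind. Since $2^{198}>4\cdot10^{59}$, the number of classes exceeds
\[
\frac9{10}\cdot\frac{10^{26}\cdot2^{198}}{174182400}>\frac{3.6\cdot10^{85}}{1.75\cdot10^8}>2\cdot10^{77}.\qedhere
\]
\end{proof}

\section{On Extremeness}

A lattice of rank $r$ is \emph{perfect} if the matrices $xx^{\mathsf T}$, with $x$ a minimal vector, span the real symmetric $r\times r$ matrices. It is \emph{strongly eutactic} if its minimal vectors form a spherical $2$-design. By Voronoi's theorem~\cite[Theorem~3.4.6]{Martinet}, a lattice with both properties is \emph{extreme}: its packing density is locally maximal among lattices.

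\begin{proposition}\label{prop:extreme}
Every $L\in\cL$ is perfect and strongly eutactic, and hence extreme.
\end{proposition}

\begin{proof}
Venkov proved that the minimal vectors of an extremal even unimodular lattice of rank congruent to $16$ modulo $24$ form a spherical $3$-design (see~\cite{NebeVenkov}). As in~\cite{Sakamoto}, this gives strong eutaxy.

Fix $0\ne v\in V$. In each summand of $\Lambda$, choose eight mutually orthogonal vectors of norm $4$ in the class $v$. Together they form an orthogonal basis $f_1,\dots,f_{88}$ of $\Lambda\otimes\R$. By Proposition~\ref{prop:extension}(iii), the vectors $f_a\pm f_b$ with $a\ne b$ lie in $L$, and they have norm $8$. The span of the associated matrices contains $f_af_b^{\mathsf T}+f_bf_a^{\mathsf T}$ and $f_af_a^{\mathsf T}+f_bf_b^{\mathsf T}$ for all $a\ne b$. It therefore contains every symmetric matrix.
\end{proof}

\appendix
\section{\texorpdfstring{The isometry groups of the lattices in $\cL$}{The isometry groups of the lattices in L}}\label{app:groups}

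In this appendix, we show that $\Aut(L)=Z$ for most $L\in\cL$. We first treat the isometries that respect the construction, and then the others.

\subsection{\texorpdfstring{The group $G$}{The group G}}

An element $g\in\Aut(\Lambda)$ consists of a permutation $\pi$ of the eleven summands and of components $g_i\in\Aut(E)$. Suppose that $g$ preserves $V^{11}$, and also the diagonal of $\overline\Lambda/V^{11}=(\overline E/V)^{11}$. Then the $g_i$ preserve $V$ and all induce the same map on $\overline E/V$. By duality, they all induce the same element $\gamma\in\GL(V)$. We call $(\gamma,\pi)$ the \emph{type} of $g$.

Let $G$ be the group of those $g$ for which, in addition, $\pi$ permutes the blocks. It contains $Z$ and acts on $\cL$. An element of type $(1,1)$ acts on the $i$-th copy of $\overline E$ by
\begin{equation}\label{eq:alpha}
u+v\longmapsto u+v+\alpha_i(u),
\end{equation}
where $\alpha_i\colon U\to V=U^*$ is an alternating form. The $\alpha_i$ determine the element up to eleven signs. Since $|\Alt(U)|=2^6$, we get
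\begin{equation}\label{eq:orderG}
|G|\le(2\cdot2^6)^{11}\cdot20160\cdot(2\cdot3!\cdot3!\cdot5!)=2^{77}\cdot174182400.
\end{equation}

\begin{lemma}\label{lem:forms}
Let $g$ be an automorphism of prime order of $W\cong\F_2^{20}$. Let $\rho$ be the rank of $g-1$, and let $\kappa$ be the codimension of the space of $g$-invariant forms in $\Alt(W)$. If $g$ has order $2$, then $\kappa=\rho(19-\rho)$. If $\rho\ge4$, then $\kappa\ge60$, whatever the order of $g$.
\end{lemma}

\begin{proof}
If $g$ has order $2$, then it permutes a basis of $W$ as a product of $\rho\le10$ disjoint transpositions. It therefore permutes a basis of $\Alt(W)$ indexed by the unordered pairs, and $\kappa$ is the number of orbits of length $2$. Thus
\[
\kappa=\frac12\left(190-\binom{20-2\rho}2-\rho\right)=\rho(19-\rho),
\]
which is at least $60$ for $4\le\rho\le10$.

If $g$ has odd order, then $W=\ker(g-1)\oplus(g-1)W$, and the summands are orthogonal for every invariant form. Over $\overline{\F}_2$, an invariant form on the second summand pairs the $\lambda$-eigenspace only with the $\lambda^{-1}$-eigenspace, and $\lambda\ne\lambda^{-1}$. So the invariant alternating forms on $W$ have dimension at most $\binom{20-\rho}2+\rho^2/4$. This convex function of $\rho$ equals $124$ at $\rho=4$ and $100$ at $\rho=20$. Hence $\kappa\ge66$ for $\rho\ge4$.
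\end{proof}

\begin{proposition}\label{prop:stabilizer}
Let $W$ be an extension of an admissible code $C$. At least nine tenths of the lattices $L\in\cL(W)$ satisfy $\Aut(L)\cap G=Z$.
\end{proposition}

\begin{proof}
Let $G_W$ be the stabilizer of $W$ in $G$. It contains $\Aut(L)\cap G$ for every $L\in\cL(W)$. By \ref{C3}, no two coordinates agree on all of $C$. Hence a permutation that fixes every word of $C$ is trivial.

Suppose that $g\in\Aut(L)\cap G$ acts trivially on $W$. It acts trivially on $W/C$, so $\gamma=1$, and then $\pi=1$. By Proposition~\ref{prop:extension}(ii), every $g_i$ is $\pm1$. Put $J:=\{i\mid g_i=-1\}$. For $x=y/2\in L$, the vector $x-gx$ is the part of $y$ supported on $J$, and it lies in $L\cap\Lambda=\Lambda_W$. By Proposition~\ref{prop:torsor}(i), the class $\bar y$ can be any element of $W$. Pairing with $C$, we find that $\langle u,\sum_{i\in J}c_i\rangle=0$ for all $u\in U$ and $c\in C$. Now \ref{C4} gives $g\in Z$.

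Consequently, if $\Aut(L)\cap G\ne Z$, then $L$ is fixed by some $g\in G_W$ whose action on $W$ has prime order. By Proposition~\ref{prop:torsor}(ii), such an element fixes a proportion at most $2^{-\kappa}$ of $\cL(W)$, in the notation of Lemma~\ref{lem:forms}. We add up these proportions.

\emph{Elements of type $(1,1)$.} Such an element preserves $W$ only if the map $\alpha=(\alpha_i)_i\colon U\to V^{11}$ given by \eqref{eq:alpha} takes values in $C$. By \eqref{eq:projections}, the map $\alpha$ is then determined by $\alpha_7,\dots,\alpha_{10}$. So $G_W$ has at most $2^{24}\cdot2^{11}=2^{35}$ elements of type $(1,1)$. If $\alpha\ne0$, then $g$ acts on $W$ with order $2$, and $\rho=\operatorname{rank}\alpha\ge2$, since a nonzero alternating form has rank at least $2$. If $\rho=2$, then $\ker\alpha$ is one of the $35$ planes in $U$, and each $\alpha_i$ is one of the two alternating forms on $U/\ker\alpha$. This leaves at most $35\cdot2^4\cdot2^{11}<2^{21}$ elements, each with $\kappa=34$. If $\rho\in\{3,4\}$, then $\kappa\ge48$. The contribution of this type is therefore at most
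\[
2^{21-34}+2^{35-48}=2^{-12}.
\]

\emph{Elements of any other type.} Identify $C$ with $P_3$ by \eqref{eq:projections}. An element $g\in G_W$ acts on it through $(\gamma,\pi|_{I_3})$. If this pair is trivial, then $\pi$ fixes every word of $C$, so $\pi=1$. Hence $|G_W|\le20160\cdot5!\cdot2^{35}$.

We claim that $\rho\ge4$ when the pair is nontrivial. If $\pi|_{I_3}=1$, then $g-1$ has rank $4\operatorname{rank}(\gamma-1)\ge4$ on $P_3$. Otherwise, choose $j\in I_3$ with $k:=\pi(j)\ne j$, and choose $m\in I_3\setminus\{j,k\}$. For $v\in V$, let $c(v)\in P_3$ have the entry $v$ at $j$ and $m$, and zero elsewhere. The $k$-th entry of $(g-1)c(v)$ is $\gamma v$, and the claim follows. By Lemma~\ref{lem:forms}, the contribution of these elements is at most
\[
20160\cdot120\cdot2^{35-60}=\frac{2419200}{33554432}<0.073.
\]

The two contributions add up to less than $1/10$.
\end{proof}

\subsection{\texorpdfstring{Recovering $\Lambda$ from $L$}{Recovering Lambda from L}}

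For $L\in\cL(W)$, where $W$ is an extension of $C$, put $L^+:=L+\Lambda_C$. Proposition~\ref{prop:extension}(iv) gives
\begin{equation}\label{eq:plus}
L^+=L+E_V^{(i)}\qquad\text{for every }i.
\end{equation}
We regard an isometry between two members of $\cL$ as an orthogonal transformation of $\Lambda\otimes\R$.

\begin{lemma}\label{lem:recover}
Let $g\colon L\to M$ be an isometry between members of $\cL$. If $g(L^+)=M^+$, then $g\in G$.
\end{lemma}

\begin{proof}
Let $0\ne x\in L^+$ have norm at most $4$. Since $L^+\subset\Lambda_W^\#$, Proposition~\ref{prop:outside} shows that $x\in L^+\cap\Lambda=\Lambda_C$. The $U$-part of $x$ is a word of $C^\perp$ of weight at most $2$, so it vanishes, and $x\in E_V^{11}$. Conversely, $E_V^{11}\subset L^+$. Hence the vectors of norm at most $4$ in $L^+$ generate $E_V^{11}$, and the same is true for $M^+$. It follows that $g$ preserves $E_V^{11}$ and permutes its eleven indecomposable summands.

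By Proposition~\ref{prop:extension}(i), a vector of $L$ with only one nonzero coordinate lies in $\Lambda$, hence in $\Lambda_W$. By Proposition~\ref{prop:extension}(ii), it then lies in $2\Lambda$. Since $2\Lambda\subset L$, these vectors generate $2\Lambda$. The same holds for $M$, and therefore $g\in\Aut(\Lambda)$.

Let $W'$ and $C'$ be the extension and the code belonging to $M$. The map $g$ preserves $V^{11}=E_V^{11}/2\Lambda$. It carries $L\cap\Lambda$ to $M\cap\Lambda$, and so it carries $W$ to $W'$ and $C$ to $C'$. In particular, it preserves the diagonal of $(\overline E/V)^{11}$, and it has a type $(\gamma,\pi)$. By \ref{C1} and \ref{C4}, the blocks are the minimal nonempty sets of coordinates on which every word of $C$ has sum zero, and likewise for $C'$. Thus $\pi$ permutes the blocks.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Let $g\colon L\to M$ be an isometry between members of $\cL$. If $gZg^{-1}=Z$, then $g\in G$.
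\end{lemma}

\begin{proof}
Let $p_t$ be the orthogonal projection onto $R_t$. We claim that
\begin{equation}\label{eq:intrinsic}
L^+=L+p_t(L\cap R_3^\perp)\qquad(t=1,2).
\end{equation}
By symmetry, we may take $t=1$. Let $x\in L\cap R_3^\perp$. It has at most six nonzero coordinates, so $x\in\Lambda_W$ by Proposition~\ref{prop:extension}(i). By \eqref{eq:projections}, its $U$-part annihilates $P_1\oplus P_2$, and is therefore constant on $I_1$. Hence $p_1(x)\in\Lambda_C\subset L^+$. Conversely, let $f\in E_V$. The vector with the entry $f$ at the coordinates $1$ and $4$, and zero elsewhere, lies in $L\cap R_3^\perp$ by Proposition~\ref{prop:extension}(iii). So the right-hand side of \eqref{eq:intrinsic} contains $E_V^{(1)}$, and the claim follows from \eqref{eq:plus}.

The spaces $R_1,R_2,R_3$ are the simultaneous eigenspaces of $Z$, and their dimensions are $24,24,40$. Thus $g$ preserves $R_3$ and permutes $R_1$ and $R_2$. By \eqref{eq:intrinsic}, we have $g(L^+)=M^+$, and Lemma~\ref{lem:recover} applies.
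\end{proof}

\subsection{Determination of the isometry groups}

We use three standard facts about finite groups~\cite[Theorems~7.4.3, 6.2.4, and~10.1.4]{Gorenstein}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Burnside) A Sylow subgroup that lies in the center of its normalizer has a normal complement.
\item\label{F2} If $(\Z/2\Z)^2$ acts on a group $N$ of odd order, then $N$ is generated by the fixed subgroups of the three involutions.
\item\label{F3} If an automorphism $\sigma$ of a finite group satisfies $\sigma^2=1$ and fixes only the identity, then it inverts every element.
\end{enumerate}

\begin{proposition}\label{prop:full}
If $L\in\cL$ and $\Aut(L)\cap G=Z$, then $\Aut(L)=Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normalizer}, the group $Z$ is its own normalizer in $\Aut(L)$. A proper subgroup of a finite $2$-group is never its own normalizer, so $Z$ is a Sylow $2$-subgroup of $\Aut(L)$. As $Z$ is abelian, \ref{F1} gives $\Aut(L)=N\rtimes Z$ with $N$ of odd order. Applying \ref{F2} to $\{1,-s_1,-s_2,-s_3\}$, we see that $N$ is generated by the centralizers $N_t$ of $s_t$ in $N$, for $t=1,2,3$.

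Fix $t$ and choose $t'\ne t$. The involution $s_{t'}$ acts on $N_t$ by conjugation. A fixed element commutes with $-1$, $s_t$, and $s_{t'}$, which generate $Z$. It therefore lies in $N\cap Z=1$. By \ref{F3}, we have $s_{t'}gs_{t'}=g^{-1}$ for all $g\in N_t$.

An element $g\in N_t$ preserves $R_t$, and $s_{t'}$ is the identity on $R_t$. Hence $g^2$ is the identity on $R_t$, and so is $g$, since its order is odd. Taking $i\in I_t$ in \eqref{eq:plus}, we obtain $g(L^+)=L^+$. Lemma~\ref{lem:recover} now gives $g\in\Aut(L)\cap G=Z$, so $g=1$. Thus every $N_t$ is trivial, and $N=1$.
\end{proof}

\begin{theorem}\label{thm:groups}
At least nine tenths of the lattices $L\in\cL$ satisfy $\Aut(L)=Z$. Two such lattices are isomorphic if and only if they lie in the same $G$-orbit, and each of these orbits has at most $2^{74}\cdot174182400$ elements.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:stabilizer} and~\ref{prop:full}. An isometry between two lattices with isometry group $Z$ normalizes $Z$, so it belongs to $G$ by Lemma~\ref{lem:normalizer}. The orbit of such a lattice has $|G|/8$ elements, and \eqref{eq:orderG} gives the stated bound.
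\end{proof}

\end{document}
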